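\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Smoothed Complexity of Euclidean 2-Opt: New Upper Bounds and a Separation of the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number of iterations that the 2-opt heuristic can take on $n$ adversarial points in $[-1,1]^d$ perturbed by Gaussians of standard deviation $\sigma$. The best known bounds, due to Manthey \& van Rhijn, are $O(\sqrt d D^2n^4/\sigma^2)$ for $d\ge3$ and $O(D^2n^{13/3}/\sigma^2)$ for $d=2$, where $D=1+\sigma\sqrt{n\log n}$. We improve them to $\sqrt d\,n^{3+o(1)}/\sigma^2$ and $n^{o(1)}\min\{n^4/\sigma^2,n^{7/2}/\sigma^3\}$, respectively. We then prove two lower bounds. The first shows that the quadratic dependence on $1/\sigma$ is optimal in every fixed dimension. The second shows that the cubic bound is false in the plane, where 2-opt can take $n^{3.02}/\sigma^2$ iterations up to logarithmic factors.
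\end{abstract}

\textbf{Keywords:} Travelling Salesperson Problem, 2-opt, smoothed analysis, lower bounds

\section{Introduction}

The Euclidean Travelling Salesperson Problem (TSP) asks for a shortest tour through $n$ points in $\mathbb R^d$. It is NP-hard \cite{Pap}, and large instances are usually attacked by local search. The most basic such method is 2-opt, which exchanges two edges of the tour for two others as long as this shortens the tour. It converges quickly in experiments \cite[Chapter 8]{AL}, although Englert, R\"oglin \& V\"ocking showed that it can take exponentially many steps \cite{ERV}.

Probabilistic analysis narrows this gap. Chandra, Karloff \& Tovey bounded the expected number of steps by $O(n^{10}\log n)$ for uniform points in a square \cite{CKT}. Englert et al.\ obtained $O(n^{13/3}\phi^{8/3}\log(n\phi))$ for points with densities at most $\phi$ \cite{ERV}. For the Gaussian model of Spielman \& Teng \cite{ST}, K\"unnemann, Manthey \& Veenstra proved the bound $O(\sqrt dD^4n^4/\sigma^4)$ for $d\ge4$, where $D=1+\sigma\sqrt{n\log n}$ \cite{KMV}. The strongest bounds we know of are those of Manthey \& van Rhijn \cite{MvR}: $O(\sqrt dD^2n^4/\sigma^2)$ for $d\ge3$ and $O(D^2n^{13/3}/\sigma^2)$ for $d=2$. They expected that lowering the exponent of $n$ would take a different technique.

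We lower this exponent in every dimension, and remove the factor $D^2$. For every fixed $\gamma>0$, our bounds are
\[
O\bigl(\sqrt d\,n^{3+\gamma}/\sigma^2\bigr)\ \text{ for } d\ge3,\qquad
O\bigl(\min\{n^{4+\gamma}/\sigma^2,\ n^{7/2+\gamma}/\sigma^3\}\bigr)\ \text{ for } d=2
\]
(Theorems \ref{thm:space} and \ref{thm:plane}). One would naturally want to extend the cubic bound to the plane, and to reduce the power of $1/\sigma$. We show that neither is possible. Up to logarithmic factors, 2-opt can take $n^{1+2/(d-1)}/\sigma^2$ steps in every fixed dimension (Theorem \ref{thm:lower}), and $n^{3.02}/\sigma^2$ steps in the plane (Theorem \ref{thm:super}). Thus the plane really is harder for 2-opt than higher dimensions are.

The analyses in \cite{ERV,KMV,MvR} show that no pair of linked 2-changes has a tiny improvement. We allow many such pairs, and show instead that each connected family of tiny 2-changes is covered by a constant number of vertices.

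Several ingredients come from earlier work. Englert et al.\ introduced linked 2-changes, and used long chains of them to obtain $n^{3+o(1)}\phi$ steps for \emph{independent} edge lengths \cite{ERV2}. From \cite{ERV,KMV,MvR} we take the decomposition of a 2-change into two differences of distances. Our covers are grown in the manner of the closures of Shelah \& Spencer \cite{SS}. Our lower bounds use a chain of gadgets, each of which drives the next several times, as in the worst-case constructions of \cite{ERV,KCJ}. Its moves are P\'osa rotations \cite{Posa}. The new feature is that the chain wastes almost no tour length.

After the preliminaries (Section \ref{sec:pre}), we estimate single 2-changes in the plane (Section \ref{sec:single}). We then develop the covering argument and apply it for $d=2$ (Section \ref{sec:comp}) and $d\ge3$ (Section \ref{sec:space}). The lower bounds follow in Sections \ref{sec:lower} and \ref{sec:super}.

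\section{Preliminaries}\label{sec:pre}

\subsection{Travelling Salesperson Problem}

We identify vertices with their positions and write $|ab|=\|a-b\|$. A 2-change reverses a subpath of the tour, and thereby replaces two edges $az,bw$ by $aw,bz$. With $\eta_{ab}(x)=|ax|-|bx|$, its improvement is
\[
\Delta=\eta_{ab}(z)-\eta_{ab}(w).
\]
We define $\Delta$ in this way for every \emph{quadruple} $(a,z,b,w)$ of distinct vertices. The \emph{edges} of the quadruple are $az,zb,bw,wa$, and its \emph{diagonals} are $ab$ and $zw$. Given $\epsilon>0$ and $R\ge1$, we call it \emph{small} if $|\Delta|\le\epsilon$ and its diameter is at most $R$. This property is invariant under rotating or reversing the quadruple.

\subsection{Smoothed Analysis}

An adversary picks $n$ points in $[-1,1]^d$, and each is perturbed by an independent Gaussian with covariance $\sigma^2I$, where $\sigma\le1$. We write $\bar a$ for the unperturbed position of $a$. Let $T$ be the maximum length of a sequence of improving 2-changes, over all initial tours. The \emph{smoothed complexity} is the largest value of $\expect(T)$ that the adversary can achieve. This is the quantity bounded in \cite{KMV,MvR}.

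Until the end of Section \ref{sec:space}, we scale the instance by $1/\sigma$, so that the perturbations have covariance $I$. We also fix $\gamma>0$. Implied constants in these sections may depend on $\gamma$ and on parameters declared fixed, but not on $n$, $d$ or $\sigma$.

\subsection{Basic Results}

\begin{lemma}\label{lem:chi}
Let $g$ be an $m$-dimensional Gaussian with covariance $I$ and arbitrary mean. For fixed $0<q<\min\{m,2\}$, we have $\expect\|g\|^{-q}=O(m^{-q/2})$. If $m=1$, then also $\expect|g|^{-q}=O((1+|\expect g|)^{-q})$.
\end{lemma}

\begin{proof}
A noncentral chi distribution stochastically dominates the central one \cite{KMV}, for which the moment equals $2^{-q/2}\Gamma(\frac{m-q}2)/\Gamma(\frac m2)$. For the second claim, distinguish whether $|g|\ge|\expect g|/2$. Where this fails, the density of $g$ is at most $e^{-(\expect g)^2/8}$.
\end{proof}

\subsection{Limiting the Adversary}

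Small quadruples are most likely among nearly collinear points. Let $h(a;z,y)$ be the distance from $a$ to the line through $z$ and $y$. For vertices $a\ne z$ and $v$, put
\[
\omega(a,z,v)=\begin{cases}h(a;z,\bar v)^{-1/2},&d=2,\\ \sqrt d/h(a;z,\bar v),&d\ge3,\end{cases}
\qquad \omega(a,z)=\sum_v\omega(a,z,v).
\]
Given $z$, the distance $h(a;z,\bar v)$ is the norm of a $(d-1)$-dimensional Gaussian. Hence Lemma \ref{lem:chi} gives
\begin{equation}\label{eq:moment}
\expect\bigl(\omega(a,z,v)^q\mid z\bigr)=O(1)\qquad\text{for fixed }0<q<2.
\end{equation}

Our tail bounds use a parameter $u\ge n^{\gamma/12}$. We set
\[
R=4u\sqrt d/\sigma,\qquad r_0=1/(nu^7),
\]
and call the pair $(a,z)$ \emph{regular} if $r_0\le|az|\le R$ and $\omega(a,z)\le u^9n^2$. Note that this depends only on the perturbations of $a$ and $z$.

\begin{lemma}\label{lem:regular}
With probability $1-O(u^{-13})$, all pairs are regular.
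\end{lemma}

\begin{proof}
If some distance exceeds $R$, then some perturbation $g$ has norm above $u\sqrt d$. As $\expect\|g\|^{2j}=O(d^j)$ for fixed $j$, this has probability $O(nu^{-2j})$, which suffices for large $j$. By projecting onto two coordinates, we see that some distance is below $r_0$ with probability $O(n^2r_0^2)=O(u^{-14})$.

Finally, fix $q\in[1.9,2)$ with $2-q\le\gamma/12$. By \eqref{eq:moment} and Minkowski's inequality, $\expect(\omega(a,z)^q)=O(n^q)$. So the last condition fails for some pair with probability $O(n^{2-q}u^{-9q})=O(u^{-16})$.
\end{proof}

\section{Analysis of Single 2-Changes in the Plane}\label{sec:single}

In this section, $d=2$. We fix $s\in(0,1)$ and write $p=(\epsilon R)^s$. We first bound the density of $\eta_{ab}$, allowing a weight that is singular at one point.

\begin{lemma}\label{lem:density}
Let $a,b,c\in\mathbb R^2$ with $\ell=|ab|>0$, and let $x$ be Gaussian with covariance $I$. For every measurable $f\ge0$,
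\[
\expect\Bigl((1+|cx|^{-s})\,f(\eta_{ab}(x))\,\mathbf 1\{|ax|,|bx|\le R\}\Bigr)
\le O(R)\int_{-\ell}^{\ell}\frac{f(t)\dd t}{\sqrt{\ell^2-t^2}}.
\]
\end{lemma}

\begin{proof}
Let $\vartheta$ be the angle $axb$. The gradient of $\eta_{ab}$ is a difference of two unit vectors at angle $\vartheta$. By the Law of Cosines,
\begin{equation}\label{eq:cos}
\|\nabla\eta_{ab}(x)\|^2=2(1-\cos\vartheta)=\frac{\ell^2-\eta_{ab}(x)^2}{|ax|\,|bx|}.
\end{equation}
By the coarea formula, it therefore suffices to show that $1+|cx|^{-s}$ times the Gaussian density has integral $O(1)$ along each level curve of $\eta_{ab}$. Such a curve is a line or a branch of a hyperbola. It is convex, so its length inside any disc of radius $r$ is at most $2\pi r$. Within distance $1$ of $c$, the integral is thus $O(\sum_{j\ge0}2^{js}2^{-j})$. Elsewhere it is $O(\sum_{j\ge0}(j+1)e^{-j^2/2})$.
\end{proof}

We now consider a quadruple in which some of the vertices have already been revealed.

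\begin{lemma}\label{lem:single}
Let $\mathcal S$ be the event that $(a,z,b,w)$ is small, and let $c\in\mathbb R^2$.
\begin{enumerate}
\item[(i)] $\expect((1+|cw|^{-s})\mathbf 1_{\mathcal S}\mid a,z,b)=O\bigl(R\sqrt{\epsilon/|ab|}\bigr)$.
\item[(ii)] $\expect((1+|cw|^{-s})\mathbf 1_{\mathcal S}\mid a,b)=O(pR\,|ab|^{-s})$.
\item[(iii)] $\prob(\mathcal S\mid a,z)=O\bigl(p\cdot\min\{(R/|az|)^{s/2},\ \omega(a,z,b)^s\}\bigr)$.
\item[(iv)] $\prob(\mathcal S\mid z)=O(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=|ab|$. On $(-\ell,\ell)$, the function $(\ell^2-t^2)^{-1/2}$ is of order $(\ell(\ell-|t|))^{-1/2}$. Its integral over the points within $\epsilon$ of a given $t$ is therefore $O(\sqrt{\epsilon/\ell})$, and Lemma \ref{lem:density} gives (i).

The same integral is also $O(\epsilon/\sqrt{\ell^2-t^2})$. This is immediate if $\ell-|t|\ge2\epsilon$, and otherwise follows from the previous bound. Since $\min\{1,x\}\le x^s$, we obtain
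\begin{equation}\label{eq:three}
\prob(\mathcal S\mid a,z,b)=O\bigl(p\,(\ell^2-\eta_{ab}(z)^2)^{-s/2}\bigr).
\end{equation}
For (ii), use \eqref{eq:three} with $z$ and $w$ exchanged, and integrate out $w$ by Lemma \ref{lem:density}. The resulting integral is $\int_{-\ell}^\ell(\ell^2-t^2)^{-(1+s)/2}\dd t=O(\ell^{-s})$.

For (iii), let $H=h(b;a,z)$, and let $\vartheta$ be the angle $azb$. We have $2(1-\cos\vartheta)\ge\sin^2\vartheta=H^2/|bz|^2$. By \eqref{eq:cos}, the bound \eqref{eq:three} is thus
\[
O\bigl(p\,(|bz|/|az|)^{s/2}H^{-s}\bigr).
\]
Using $|bz|\le R$ and Lemma \ref{lem:chi} yields the first bound in (iii). For the second, let $m=|\bar bz|$, $\bar H=h(\bar b;a,z)$ and $h=h(a;z,\bar b)$. H\"older's inequality and Lemma \ref{lem:chi}, with an exponent in $(s,1)$, give
\[
\expect\bigl(|bz|^{s/2}H^{-s}\mid a,z\bigr)=O\bigl((1+m)^{s/2}(1+\bar H)^{-s}\bigr).
\]
Computing the area of the triangle $az\bar b$ in two ways shows that $|az|\bar H=mh$. Since $|az|\ge h$, we get $|az|(1+\bar H)^2\ge h(1+m)$. The probability is therefore $O(ph^{-s/2})$, as claimed. Finally, (iv) follows from (iii) and \eqref{eq:moment}.
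\end{proof}

\section{Components of Linked 2-Changes}\label{sec:comp}

Join two edges of the complete graph if they are edges of a common small quadruple. The resulting connected classes of edges are called \emph{components}. A vertex set \emph{covers} a component if it meets each of its edges.

\subsection{Covering the Components}

This subsection applies to all $d\ge2$. A component may be large, but if it has a small cover, then a tour can use only a few of its edges at a time.

\begin{lemma}\label{lem:cover}
If all distances are at most $R$ and every component has a cover of size at most $k$, then $T\le2^{8k^2}(n+5nR/\epsilon)$.
\end{lemma}

\begin{proof}
Call a step \emph{large} if it improves the tour by more than $\epsilon$. There are at most $nR/\epsilon$ large steps. Every other step has all four of its edges in one component.

For a component $K$, cut the sequence into phases at the large steps that add or remove an edge of $K$. The tour has at most $2k$ edges in $K$. During a phase, the steps in $K$ preserve the degrees of the graph formed by these edges, so this graph stays on one set of at most $4k$ vertices. Each such step shortens the graph. Hence a phase has at most $2^{8k^2}$ steps in $K$.

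At most $n$ components meet the initial tour, and the others have no step in their first phase. Each large step starts at most four phases.
\end{proof}

We construct covers by adding vertices until a prescribed pattern no longer occurs. An \emph{extension} of a vertex set $S$ consists of a set $F$ of one to four vertices outside $S$, together with one or two quadruples in $S\cup F$. It is \emph{present} if these quadruples are small. A \emph{rule} specifies which extensions are allowed, without reference to the positions. A set is \emph{closed} if none of its allowed extensions is present.

\begin{lemma}\label{lem:grow}
Let $P\ge1$. Suppose that a rule has the following properties for every $u\ge n^{\gamma/12}$, where $\epsilon$ is defined by $\epsilon R=\sqrt d/(u^{10}P)$.
\begin{enumerate}
\item[(A)] For fixed $k$, let $|S|\le k$, and condition on any positions for $S$ in which all its pairs are regular. Then the expected number of allowed extensions of $S$ that are present is $O(u^{-1/2})$.
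\item[(B)] A closed set that contains both ends of an edge covers the component of that edge.
\end{enumerate}
Then $\expect(T)=O(\sqrt d\,n^{1+\gamma}P/\sigma^2)$.
\end{lemma}

\begin{proof}
Let $j=\lceil48/\gamma\rceil+26$ and $k=4j+2$. Let $Z_i$ count the ways to start from two vertices and apply $i$ allowed, present extensions in succession, so that all pairs in the final set are regular. Whether a given sequence is counted depends only on the positions of its own vertices. Hence (A) gives $\expect(Z_i)\le O(u^{-1/2})\expect(Z_{i-1})$ for $i\le j$, and
\[
\expect(Z_j)=O(n^2u^{-j/2})=O(u^{-13}).
\]

Suppose that $Z_j=0$ and that all pairs are regular. Starting from any edge, we then reach a closed set after fewer than $j$ extensions. By (B), Lemma \ref{lem:cover} applies. Since $R/\epsilon=16\sqrt d\,Pu^{12}/\sigma^2$, Lemma \ref{lem:regular} yields a constant $C$ such that
\[
\prob\bigl(T>C\sqrt d\,nP\sigma^{-2}u^{12}\bigr)=O(u^{-13})\qquad\text{for all }u\ge n^{\gamma/12}.
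\]
Integrating this tail proves the lemma.
\end{proof}

\subsection{The Plane}

\begin{theorem}\label{thm:plane}
For $d=2$ and every fixed $\gamma>0$, the smoothed complexity of 2-opt is $O(\min\{n^{4+\gamma}/\sigma^2,\ n^{7/2+\gamma}/\sigma^3\})$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:grow} twice, both times with $P\le n^3$. Fix $s<1$ with $(1-s)(10+36/\gamma)\le1/2$. Then $\epsilon R\le p\le\sqrt u\,\epsilon R$. We use three types of extensions of $S$.
\begin{itemize}
\item Type 1 is a quadruple that meets $S$ in exactly the two ends of one of its edges.
\item Type 2 is a quadruple that meets $S$ in exactly one vertex $a$. Let $U$ be the set of its other three vertices.
\item Type 3 is a quadruple of type 2 together with a quadruple $(a',z,b',x)$, where $a',b'\in S$, $x\in U$ and $z\notin U$.
\end{itemize}

\paragraph*{First bound.} Allow types 1 and 2, and let $P=n^3$. By Lemma \ref{lem:single}(iii), the expected number of present extensions of type 1 at an edge $az$ in $S$ is
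\[
O\Bigl(np\sum_b\omega(a,z,b)^s\Bigr)=O\bigl(np\,(n+\omega(a,z))\bigr)=O(u^{-1/2}).
\]
For type 2 it is $O(n^3p)=O(u^{-9})$, by Lemma \ref{lem:single}(iv). This proves (A).

For (B), let $S$ be closed and contain both ends of an edge $e$. Let $Q_1,Q_2,\dots$ be small quadruples such that $e$ is an edge of $Q_1$ and consecutive quadruples share an edge. A diagonal meets all four edges of its quadruple, so it suffices to show that every $Q_t$ has a diagonal in $S$. Let $Q_t$ be the first that does not. It meets $S$, because it contains $e$ or an edge of $Q_{t-1}$. It is therefore of type 1 or 2, a contradiction.

\paragraph*{Second bound.} We may assume $\sigma\ge n^{-1/2}$. Allow types 1 and 3, and let $P=n^{5/2}/\sigma$.

For (B), take $Q_t$ as above. It must now be of type 2, so $t\ge2$ and $Q_{t-1}$ meets $U$. Let $Q_i$ be the first quadruple that meets $U$. Since $i<t$, it has a diagonal $a'b'$ in $S$. It also has an edge that avoids $U$, namely $e$ or the edge shared with $Q_{i-1}$. Hence exactly one of its other two vertices lies in $U$. So $Q_t$ and $Q_i$ form an extension of type 3, a contradiction.

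For (A), put $\lambda=n^2pR=O(u^{-17/2}/\sqrt n)$. By Lemma \ref{lem:single}(iii), type 1 contributes $O(\lambda/\sqrt{r_0})=O(u^{-5})$. For type 3, we first reveal $x$ and $z$. The pair $ax$ is an edge or a diagonal of the first quadruple. In both cases, parts (ii) and (iii) of the lemma show that this quadruple is small with probability $O(pR|ax|^{-s})$. Summing over its two remaining vertices gives $O(\lambda|ax|^{-s})$.

We integrate this over the second quadruple, taking $c=a$. We use part (i) if $z\in S$, and part (ii) otherwise. Since $n^2R^2\epsilon\le\lambda$, the total is
\[
O\bigl(\lambda\,(nR\sqrt{\epsilon/r_0}+n^2pR/r_0)\bigr)=O\bigl(\lambda(1+\lambda/r_0)\bigr)=O(u^{-8}).\qedhere
\]
\end{proof}

\section{Improving the Analysis for $d\ge3$}\label{sec:space}

For $d\ge3$, a single unrevealed vertex already gives a probability linear in $\epsilon$.

\begin{lemma}\label{lem:space}
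Let $d\ge3$. Given $a,z,b$, the quadruple $(a,z,b,w)$ is small with probability $O(\epsilon R\,\omega(b,a,w)/\sqrt d)$.
\end{lemma}

\begin{proof}
Take $a$ as the origin and let $h=h(b;a,\bar w)$, so that $h\le\|b\|$. We must prove the bound $O(\epsilon R/h)$. Let $x$ be the projection of $w$ onto a three-dimensional subspace containing $b$ and $\bar w$, and condition on $w-x$.

Once $r=\|x\|$ is given, so is $|aw|$, and smallness confines $|bw|$ to a subinterval of $[0,R]$ of length at most $2\epsilon$. Since $2\langle x,b\rangle=|aw|^2+\|b\|^2-|bw|^2$, the coordinate $v=\langle x,b\rangle/\|b\|$ is confined to an interval of length $2\epsilon R/\|b\|$ that depends on $r$. Let $A$ be the set of all $x$ satisfying this constraint.

We bound the volume of $A$ inside the ball $B_t$ of radius $t$ around $\bar w$. If $\varphi$ is the angle of rotation about the axis $\mathbb Rb$, then the volume element is $r\dd r\dd v\dd\varphi$. On $B_t$, the radius $r$ is at most $\|\bar w\|+t$ and ranges over an interval of length at most $2t$. The distance from $\bar w$ to the axis is $\varrho=\|\bar w\|h/\|b\|$, so $\varphi$ ranges over a set of measure at most $2\pi\min\{1,t/\varrho\}$. Hence
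\[
\operatorname{vol}(A\cap B_t)\le2t\cdot\frac{2\epsilon R}{\|b\|}\cdot2\pi\Bigl(\frac{\|\bar w\|t}{\varrho}+t\Bigr)\le\frac{16\pi t^2\epsilon R}{h}.
\]
To conclude, note that $\prob(x\in A)=(2\pi)^{-3/2}\int_0^\infty te^{-t^2/2}\operatorname{vol}(A\cap B_t)\dd t$.
\end{proof}

\begin{theorem}\label{thm:space}
For every fixed $\gamma>0$ and all $d\ge3$, the smoothed complexity of 2-opt is $O(\sqrt d\,n^{3+\gamma}/\sigma^2)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:grow} with $P=n^2$. Allow every quadruple that has an edge inside $S$ and a vertex outside $S$. If a closed set contains an edge, then it contains the entire component of that edge, so (B) holds.

By Lemma \ref{lem:space}, the extensions with given $a,z,b\in S$ and a new vertex $w$ contribute $O(\epsilon R\,\omega(b,a)/\sqrt d)=O(1/u)$. By the same lemma and \eqref{eq:moment}, those with two new vertices contribute $O(n^2\epsilon R/\sqrt d)=O(u^{-10})$. This proves (A).
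\end{proof}

\section{A Lower Bound}\label{sec:lower}

We return to the original scale. From now on, $d\ge2$ is fixed, $n\to\infty$, and
\begin{equation}\label{eq:range}
\exp(-n^{1/(50d)})\le\sigma\le1.
\end{equation}
Implied constants may depend on $d$, and $\tilde\Omega$ hides powers of $L=\ln(n/\sigma)$.

For even $N$ and a sufficiently small constant $\delta_0>0$, put
\[
\rho=(3+3/N)^{-1/2},\qquad\delta=\delta_0/N,\qquad\tau=\delta^3\rho^N.
\]
We take the largest even $N$ with $\tau\ge\sigma(L^5/n)^{1/(d-1)}$. Since $\rho^N=\Theta(3^{-N/2})$, this inequality is tight up to a constant factor. Consequently,
\begin{equation}\label{eq:N}
N=\Theta(L),\qquad 3^N=\Theta(\delta^6/\tau^2)=\tilde\Omega\bigl(n^{2/(d-1)}/\sigma^2\bigr).
\end{equation}

\subsection{A Chain of Rotors}

A \emph{rotor} consists of points $C_0,\dots,C_{35}$, with indices modulo $36$. In state $k$, the tour runs through the cycle $C_0C_1\cdots C_{35}$ with the edge $C_kC_{k+1}$ omitted. Reversing the subpath $C_kC_{k-1}\cdots C_{k+2}$ is a 2-change that leads to state $k+1$. It replaces the end $C_k$ by $C_{k+2}$ and keeps the other end. Thus the two ends move alternately, and each has $18$ positions.

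Our tour visits a point $x_0$, then $N/2$ rotors, initially in state $0$, and then a point $x_{N+1}$. It enters the $j$th rotor at its even-indexed end, called $x_{2j-1}$, and leaves at the other end, called $x_{2j}$. We refer to $x_0,\dots,x_{N+1}$ as \emph{pointers}. Up to a constant, this part of the tour has length
\begin{equation}\label{eq:H}
\sum_{i=0}^N(-1)^i|x_ix_{i+1}|.
\end{equation}

Let $m_i$ be the number of moves that pointer $i$ has made. Put $c_i=\lceil m_i/3\rceil$ for odd $i<N$, and $c_i=m_i$ otherwise. A move that increases $c_i$ is a \emph{toggle}, and the other moves are \emph{idle}.

The schedule is recursive. For $1\le i\le N$, each toggle of pointer $i-1$ triggers three toggles of pointer $i$, and everything triggered by one of these is completed before the next. If $i$ is even, then pointer $i-1$ makes an idle move before the second and third toggles. In this way the ends of each rotor alternate, as required.

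\subsection{Embedding the Chain}

We place all \emph{sites}, the intended positions of the points, in the plane of the first two coordinates. Let $\perp$ denote rotation by $\pi/2$, and let $e_i$ be the unit vector at angle $\rho^i/10$. Define base points $o_0=(-1/2,0)$ and $o_{i+1}=o_i+(-1)^ie_i$. They lie alternately within distance $1/5$ of $(-1/2,0)$ and $(1/2,0)$.

For $1\le i\le N$, let $v_i$ be the unit vector bisecting $e_{i-1}$ and $e_i$, and let $\theta_i=\Theta(\rho^i)$ be its angle with each of them. Then
\begin{equation}\label{eq:frame}
e_{i-1}-e_i=2\sin\theta_i\,v_i^\perp,\qquad\langle e_i^\perp,v_i\rangle=-\langle e_{i-1}^\perp,v_i\rangle=\sin\theta_i.
\end{equation}

Put $a_i=\delta\rho^i$ and $J_i=a_ia_{i+1}$, so that $J_{i-1}=(3+3/N)J_i$. Choose signs $\kappa_0,\dots,\kappa_{N+1}$ with $(-1)^i\kappa_i\kappa_{i+1}=-1$. Let $\chi(c)\in\{0,1,-1\}$ be congruent to $c$ modulo $3$, and define
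\[
t_i=\kappa_i(-1)^{c_i}a_i,\qquad
g_i=\tfrac43J_{i-1}\chi(c_i)+\mathbf 1\{i\text{ odd}\}\,(3c_i-m_i)\frac{J_i}{2N}.
\]
For $1\le i\le N$, the site of pointer $i$ is
\[
o_i+\frac{t_i}{\sin\theta_i}\,v_i+\frac{g_i}{2\sin\theta_i}\,v_i^\perp.
\]
It depends only on $m_i\bmod18$, so this assigns one site to each point of each rotor. The outer pointers have two sites each, given by $o_0+t_0e_0^\perp$ and $o_{N+1}-t_{N+1}e_N^\perp$.

We center a \emph{box} on every site. For pointer $i\ge1$, it has half-length $\sigma\delta^2$ in direction $v_i$, where $v_{N+1}=e_N$, and half-width $\tau$ in the other $d-1$ directions. For pointer $0$, it is a cube of half-side $\sigma\delta^2$.

\begin{lemma}\label{lem:chain}
If every point lies in the box of its site, then all scheduled moves of the pointers $1,\dots,N$ are improving, whatever the value of $c_{N+1}$.
\end{lemma}

\begin{proof}
For a unit vector $e$ and a vector $x$ with $\langle e,x\rangle>0$, we have
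\begin{equation}\label{eq:Q}
\|x\|=\langle e,x\rangle+Q_e(x),\qquad Q_e(x)=\frac{\|x-\langle e,x\rangle e\|^2}{\|x\|+\langle e,x\rangle}.
\end{equation}
Apply this to $e=e_i$ and $x=(-1)^i(x_{i+1}-x_i)=e_i+O(\delta)$. By \eqref{eq:frame}, the part of $x$ orthogonal to $e_i$ is $\pm(t_i+t_{i+1})e_i^\perp+O(\delta^2\rho^i)$. Hence
\begin{equation}\label{eq:edge}
|x_ix_{i+1}|=(-1)^i\langle e_i,x_{i+1}-x_i\rangle+\tfrac12(t_i+t_{i+1})^2+O(\delta^3\rho^{2i}).
\end{equation}
In \eqref{eq:H}, the linear terms involving $x_i$ add up to $\langle e_{i-1}-e_i,x_i\rangle$, which is a constant plus $g_i+O(\delta^3\rho^{2i})$. Up to an error $O(\delta^3\rho^{2i})$, a move of pointer $i$ therefore changes the tour length by the change in
\[
g_i-J_{i-1}(-1)^{c_{i-1}+c_i}-J_i(-1)^{c_i+c_{i+1}}.
\]

An idle move decreases this by $J_i/(2N)$. Just before a toggle, we have $c_i=3(c_{i-1}-1)+l$ with $l\in\{0,1,2\}$. For these three values of $l$, the middle term changes by $-2,2,-2$ times $J_{i-1}$. The first summand of $g_i$ changes by $\frac43,-\frac83,\frac43$ times $J_{i-1}$. Together they always change by $-\frac23J_{i-1}$. The second summand of $g_i$ grows by at most $J_i/N$, and the last term by at most $2J_i$. So a toggle gains at least
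\[
\tfrac23J_{i-1}-2J_i-J_i/N=J_i/N.
\]
Finally, $J_i/(2N)=\delta^3\rho^{2i+1}/(2\delta_0)$ exceeds the error if $\delta_0$ is small enough.
\end{proof}

\begin{theorem}\label{thm:lower}
For fixed $d\ge2$ and $\sigma$ as in \eqref{eq:range}, the adversary can ensure $T=\tilde\Omega(n^{1+2/(d-1)}/\sigma^2)$ with probability $1-o(1)$. In particular, the smoothed complexity is not $O(\operatorname{poly}(n)/\sigma^{c})$ for any $c<2$.
\end{theorem}

\begin{proof}
The adversary puts a \emph{cluster} of $n'=\lfloor n/(18N+10)\rfloor$ points on each site, and the other points anywhere. (Coinciding points may be separated by an arbitrarily small amount.) Within distance $O(\sigma)$ of a site, the density of its points is $\Omega(\sigma^{-d})$. For a region there of volume $\Omega(\sigma\delta^2\tau^{d-1})$, we thus have
\begin{equation}\label{eq:hit}
\prob(\text{the cluster misses the region})\le\exp\bigl(-\Omega(n'\delta^2(\tau/\sigma)^{d-1})\bigr)=e^{-\Omega(L^2)}.
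\end{equation}
So with probability $1-o(1)$, every box receives a point of its own cluster. By Chebyshev's inequality, both boxes of pointer $0$ also receive $\Omega(n'\delta^{2d})$ such points.

It remains to drive pointer $0$. For some $K=\tilde\Omega(n)$, choose distinct points $f_0,\dots,f_K$ and $f'_1,\dots,f'_K$ such that $f_j$ and $f'_{j+1}$ lie in the box for $c_0=j$. Let the tour begin with
\[
f'_K\,f_K\cdots f'_2\,f_2\,f'_1\,f_1\,f_0,
\]
followed by the rotors, $x_{N+1}$, and all unused points. The $j$th toggle of pointer $0$ reverses the subpath from $f_j$ to $f_{j-1}$. It replaces $f'_jf_j$ and $f_{j-1}x_1$ by $f'_jf_{j-1}$ and $f_jx_1$. By \eqref{eq:edge}, it gains $2\delta-O(\delta^2)>0$.

By Lemma \ref{lem:chain}, the whole schedule is improving. Pointer $N$ toggles $K3^N$ times, and \eqref{eq:N} gives the bound. For the last claim, let $1/\sigma$ be a large power of $n$.
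\end{proof}

\section{Improving the Lower Bound for $d=2$}\label{sec:super}

In the plane, Theorem \ref{thm:lower} is cubic in $n$. We now attach a gadget to the end of the chain that performs polynomially many steps for every two toggles of pointer $N$. It consists of a very short path $p\,q\,r$, the \emph{hub}, which hops through a sequence of long edges, the \emph{spokes}, that pass close to it.

\subsection{Hub and Spokes}

Put
\[
\beta=n^{-1/50},\qquad\ell=\beta^4,\qquad E=\delta a_N^2=\tau^2/\delta^3,\qquad\alpha=\sqrt{E/\ell}.
\]
Since $L=O(n^{1/100})$ and $\tau=\Theta(\sigma L^5/n)$, we have $\delta=o(1)$, $\beta=o(\delta)$ and $\alpha=o(\sigma\beta)$.

Let $D_0=a_{N+1}\cot(3\alpha/4)=\Theta(\beta^2/\sqrt\delta)$. We use Cartesian coordinates with origin $o_{N+1}-D_0e_N$, in which $e_N$ has angle $\alpha/4$. The two sites of pointer $N+1$ then have polar angles $\alpha$ and $-\alpha/2$. We call their points $Z_+$ and $Z_-$, and choose $\kappa_0$ so that initially $x_{N+1}=Z_-$.

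We add four \emph{near} points $Y,p,q,r$. Writing their positions as $(\ell\xi,\ell\alpha\zeta)$, their sites are
\[
(\xi,\zeta)=(-2,1),\quad(-1,0),\quad(0,\beta),\quad(1,0),
\]
respectively. We also add two sites $(\pm1/4,0)$, whose clusters will supply the spokes. All $18N+10$ sites lie in the adversary's square.

A \emph{right point of slope $s$} has polar angle $\alpha s$, and a \emph{left point of slope $s$} has polar angle $\pi+\alpha s$. Here $s=O(1)$, and both kinds have norm at least $\beta^2$. Let $X$ be the first coordinate for near points, the norm for right points, and minus the norm for left points. For an edge with left end $a$ and right end $b$, define its \emph{reduced length} by
\[
[ab]=\bigl(|ab|-X(b)+X(a)\bigr)/E.
\]
Let $c,c'$ be near points with $\xi<\xi'$, and let $y$ and $z$ be left and right points of slope $s$. Apply \eqref{eq:Q} with $e$ pointing along $z$, along $-y$, or along the first axis. This gives, up to errors $O(\beta^2)$,
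\begin{equation}\label{eq:red}
[cz]=\xi s^2/2-\zeta s,\qquad[yc]=-\xi s^2/2+\zeta s,\qquad[cc']=\frac{(\zeta'-\zeta)^2}{2(\xi'-\xi)}.
\end{equation}

Let $M$ be the largest odd integer with $3\beta M\le0.1$, and put $s_j=(-1)^j(0.7-3\beta j)$ for $1\le j\le M$. A \emph{$j$th spoke} consists of a left point $y_j$ and a right point $z_j$, both of slope $s_j+O(\delta\beta)$, such that
\begin{equation}\label{eq:spoke}
[y_jz_j]=-s_j^2/2+O(\delta\beta).
\end{equation}
Spokes with different indices are disjoint, since their slopes differ.

The six points $Y,p,q,r,Z_+,Z_-$ need extra precision. Let $\mathcal B$ be the centered axis-parallel rectangle with half-sides $\sigma\delta\beta\ell$ and $\delta\beta\ell\alpha$. A displacement in $\mathcal B$ changes $\xi$ and $\zeta$ by at most $\delta\beta$. It keeps $Z_\pm$ in their boxes and changes their slopes by $O(\beta^2)$. A given copy of $\mathcal B$ is usually empty, but we are free to translate the construction.

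\begin{lemma}\label{lem:find}
With probability $1-o(1)$, the entire construction can be translated by a vector of norm at most $\sigma$ so that the instance contains
\begin{enumerate}
\item[(i)] points $Y,p,q,r,Z_+,Z_-$ whose displacements from their sites lie in $\mathcal B$;
\item[(ii)] the points for the pointers $0,\dots,N$ used in Theorem \ref{thm:lower};
\item[(iii)] a $j$th spoke for every $j\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\operatorname{area}(\mathcal B)/\sigma^2=4\delta^{1/2}\beta^8\tau/\sigma$. Then $n'\mu=\Theta(\beta^8L^{7/2})=o(1)$. Take $\Theta(1/\mu)$ disjoint translates $\mathcal B+t$ with $\|t\|\le\sigma$. Call $t$ good if each of the six clusters in (i) has a point whose perturbation lies in $\mathcal B+t$. The expected number of good $t$ is
\[
\Theta\bigl((n'\mu)^6/\mu\bigr)=\Omega(n\beta^{40})=\Omega(n^{1/5}).
\]
For two disjoint sets, the events that a given cluster hits them are negatively correlated. As the clusters are independent, the variance of the number of good $t$ is at most its mean. So a good $t$ exists with probability $1-o(1)$.

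Fix a good $t$, and translate the sites, boxes and coordinate system by it. The other clusters are independent of $t$, and their densities near the translated sites are still $\Omega(\sigma^{-2})$. Thus (ii) follows as before.

For (iii), we consider points with norm in $[1/4,1/4+\sigma]$. Since $\alpha\le\sigma$, the regions below lie within $O(\sigma)$ of the sites $(\pm1/4,0)$. Fix $j$. Within distance $\delta\beta\alpha=\delta\sqrt E/\beta$ of the angle $\alpha s_j$, choose $\Theta(\delta/\beta)$ angular intervals of length $\sqrt E$, separated by at least $10\sqrt E$. By \eqref{eq:hit}, each of the corresponding sectors contains a point $z$ of the right cluster. Select one per sector.

If $y$ has polar angle $\pi+\arg z+\psi$, then
\[
\|y\|+\|z\|-|yz|=\frac{\|y\|\,\|z\|}{2(\|y\|+\|z\|)}\,\psi^2+O(\psi^4),
\]
where the coefficient lies in $[1/16,5/16]$. For each value of $\|y\|$, condition \eqref{eq:spoke} therefore holds on an interval of angles $\psi\in[0,3\sqrt E]$ of length $\delta\beta\sqrt E$. These $y$ have slope $s_j+O(\delta\beta)$, because $\sqrt E/\alpha=\beta^2$.

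The regions obtained for the different $z$ are disjoint, and their total area is $\Omega(\sigma\delta^2\sqrt E)=\Omega(\sigma\delta^2\tau)$. By \eqref{eq:hit}, the left cluster hits their union. In all, we have used \eqref{eq:hit} only $O(n)$ times.
\end{proof}

\subsection{Moving the Hub}

Suppose that the hub is inserted in an edge $yz$, and that the tour traverses a disjoint edge $y'z'$ in the opposite direction. That is, it reads $y\,p\,q\,r\,W\,y'$, where $W$ is a path from $z$ to $z'$. Choose $ab\in\{pq,qr\}$, and split the hub at this edge into paths $A$ and $B$. A \emph{hop through $ab$} consists of the four 2-changes
\[
y\,A\,B\,W\,y'\to y\,A\,\overline W\,\overline B\,y'\to y\,A\,W\,\overline B\,y'\to y\,B\,\overline W\,\overline A\,y'\to y\,W\,\overline B\,\overline A\,y',
\]
where bars denote reversal. It moves the hub from $yz$ to $y'z'$, with $p$ next to $y'$, and restores the rest of the tour.

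In our hops, $y,y'$ lie to the left of the hub and $z,z'$ to its right. In each step, every vertex trades a neighbor for one on the same side, so the terms $X(\cdot)$ cancel. In units of $E$, the four improvements are thus
\begin{equation}\label{eq:hop}
G(y'z'),\qquad U(z)-U(z'),\qquad V(y)-V(y'),\qquad-G(yz),
\end{equation}
where $G(yz)=[ab]+[yz]-[az]-[yb]$, $U(z)=[rz]-[az]$ and $V(y)=[yp]-[yb]$.

\begin{lemma}\label{lem:hop}
For the points of Lemma \ref{lem:find}, let the hub hop along the edges
\[
YZ_+,\ y_1z_1,\ y_2z_2,\ \dots,\ y_Mz_M,\ YZ_-,
\]
alternately through $pq$ and $qr$, starting with $pq$. Then all $4(M+1)$ steps are improving.
\end{lemma}

\begin{proof}
From \eqref{eq:red} and \eqref{eq:spoke} we obtain the following values. The errors are $O(\delta\beta)=o(\beta)$ in the first two rows, and $O(\beta)$ in the last two.
\[
\begin{array}{ll|ccc}
\text{edge}&ab&G&U&V\\\hline
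y_jz_j&pq&-\beta s_j&s_j^2&s_j^2/2-\beta s_j\\
y_jz_j&qr&\beta s_j&s_j^2/2+\beta s_j&s_j^2\\
YZ_+&pq&-7/4&1&1/4\\
YZ_-&qr&1/12&1/8&1/3
\end{array}
\]
Odd spokes have $s_j<0$. They are entered through $pq$ and left through $qr$, and the reverse holds for even spokes. Since $|s_j|\ge0.6$, the first and last quantities in \eqref{eq:hop} are always positive.

For a hop from spoke $j$ to spoke $j+1$, let $\Sigma=|s_j|+|s_{j+1}|$. Up to $o(\beta)$, the two middle quantities are $3\beta\Sigma$ and $\frac32\beta\Sigma-\beta\Sigma$, in some order. For the first hop, they are $1-0.49$ and $1/4-0.245$, up to $O(\beta)$. For the last hop, they are $0.18-1/8$ and $0.36-1/3$, up to $O(\beta)$. All of these are positive.
\end{proof}

To repeat this sequence, we must exchange $Z_-$ and $Z_+$. The chain pays for this.

\begin{lemma}\label{lem:flip}
Suppose that the tour contains $x_N\,Z\,Z'\,c$, where $\{Z,Z'\}=\{Z_+,Z_-\}$ and $c\in\{Y,r\}$. If $c_{N+1}=c_N-1$, then reversing $Z\,Z'$, which toggles pointer $N+1$, is improving.
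\end{lemma}

\begin{proof}
The improvement is $(|x_NZ|-|x_NZ'|)+(|cZ'|-|cZ|)$. Expand all four lengths by \eqref{eq:Q} with $e=e_N$. The linear terms cancel. By \eqref{eq:edge}, the first bracket contributes $2J_N+O(E)$, since $t_Nt_{N+1}$ changes from $J_N$ to $-J_N$.

Both vectors $Z_\pm-c$ have component $D_0+O(\ell)$ along $e_N$, and an orthogonal component of size $a_{N+1}+O(\ell\alpha)$. Their values of $Q_{e_N}$ are thus $O(D_0\alpha^2)$ and agree up to a factor $1+O(\ell/D_0)$. So the second bracket contributes $O(\ell\alpha^2)=O(E)$. Since $J_N=\rho E/\delta$ and $\delta=o(1)$, the sum is positive.
\end{proof}

\begin{theorem}\label{thm:super}
For $d=2$ and $\exp(-n^{1/100})\le\sigma\le1$, the adversary can ensure $T=\tilde\Omega(n^{3.02}/\sigma^2)$ with probability $1-o(1)$.
\end{theorem}

\begin{proof}
Take the points from Lemma \ref{lem:find}. The initial tour begins as in Theorem \ref{thm:lower} and continues with
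\[
x_N\ Z_-\,Z_+\ r\,q\,p\ Y\ y_1z_1\ z_2y_2\ y_3z_3\ \cdots\ y_Mz_M,
\]
followed by the unused points. Since $M$ is odd, consecutive edges in Lemma \ref{lem:hop} are traversed in opposite directions, as the hops require.

We run the schedule of Theorem \ref{thm:lower}, and insert steps for each two successive toggles of pointer $N$. Before the first, the hub hops from $YZ_+$ through all spokes to $y_Mz_M$. After the first, we exchange $Z_+$ and $Z_-$, and the hub hops to $YZ_-$. After the second, we exchange $Z_+$ and $Z_-$ again, which restores the part of the tour after $x_N$.

All steps are improving by Lemmas \ref{lem:chain}, \ref{lem:hop} and \ref{lem:flip}. Their number is $\Omega(K3^NM)=\tilde\Omega(n\cdot n^2\sigma^{-2}\cdot n^{1/50})$.
\end{proof}

\section{Discussion}

Tables \ref{tab:small} and \ref{tab:large} compare our results with the previous bounds, for small and for constant $\sigma$. The lower bounds assume fixed $d$ and the range \eqref{eq:range}.

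\begin{table}[ht]
\centering
\begin{tabular}{lccc}
&Manthey \& van Rhijn \cite{MvR}&New upper bound&New lower bound\\\hline
$d=2$&$O(n^{13/3}/\sigma^2)$&$O(n^{4+\gamma}/\sigma^2)$&$\tilde\Omega(n^{3.02}/\sigma^2)$\\
$d\ge3$&$O(\sqrt d\,n^4/\sigma^2)$&$O(\sqrt d\,n^{3+\gamma}/\sigma^2)$&$\tilde\Omega(n^{1+2/(d-1)}/\sigma^2)$
\end{tabular}
\caption{Bounds for $\sigma=O(1/\sqrt{n\log n})$.}\label{tab:small}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
&Manthey \& van Rhijn \cite{MvR}&New upper bound&New lower bound\\\hline
$d=2$&$O(n^{16/3}\log n)$&$O(n^{7/2+\gamma})$&$\tilde\Omega(n^{3.02})$\\
$d\ge3$&$O(\sqrt d\,n^5\log n)$&$O(\sqrt d\,n^{3+\gamma})$&$\tilde\Omega(n^{1+2/(d-1)})$
\end{tabular}
\caption{Bounds for constant $\sigma$.}\label{tab:large}
\end{table}

The exponent of $1/\sigma$ is now settled in every fixed dimension. Manthey \& van Rhijn noted that their analysis gives a worse dependence on $n$ for $d=2$ than for $d\ge3$. Theorems \ref{thm:space} and \ref{thm:super} show that such a difference is a property of 2-opt itself.

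We have not determined the exact exponent of $n$ in any dimension. For constant $\sigma$, it lies between $3.02$ and $3.5$ in the plane, and between $2$ and $3$ for $d=3$. We did not optimize the value $3.02$. For $d\ge3$, our argument stops where an edge may lie in more than one small quadruple on average, so we do not expect small covers to give a subcubic bound.

Finally, the lower bounds choose the initial tour and the 2-changes after seeing the instance. They limit every analysis that holds for all initial tours and pivot rules, but say nothing about any particular rule. An explanation of the subquadratic behavior seen in planar experiments must therefore use the pivot rule or the initial tour.

\end{document}
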